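\documentclass[11pt]{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\MST}[1]{{\rm MST}(#1)}
\newcommand{\Length}[1]{|#1|}
\newcommand{\card}[1]{{\#}#1}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\ALG}{{\rm ALG}}
\newcommand{\Ucal}{{\mathcal U}}
\newcommand{\dt}{\,{\rm d}t}

\title{A $7/2$-Approximation for the Remote Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Given a finite metric space and an integer, $k$, the \emph{remote-tree problem} asks for $k$ points whose minimum spanning tree is as long as possible.
  It has been known since 1995 that the farthest-point greedy algorithm has approximation ratio $4$, and that no ratio below $2$ is possible unless ${\rm P} = {\rm NP}$.
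  We prove that $4$ is not the best possible ratio by giving a deterministic polynomial-time algorithm with ratio $7/2$ for all metric spaces.
  The main step is to show that if the greedy solution is poor, then either a few isolated points or the leaves of the greedy tree account for a substantial part of its length, so the other points can be put to better use.
\end{abstract}

\section{Introduction}
\label{sec:1}

The task of summarizing a data set by a few points that are far from each other leads to a family of optimization questions known as \emph{dispersion} or \emph{diversity maximization}; see \cite{ChHa01} for a taxonomy.
The questions differ in how they measure the spread of the selected points.
This paper studies the measure that asks how expensive it is to connect them.
\begin{definition}
  Let $(X,d)$ be a metric space with $N$ points and rational distances, and let $2 \leq k \leq N$.
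  For $S \subseteq X$, write $\Length{\MST{S}}$ for the length of a minimum spanning tree of the complete graph on $S$.
  The \emph{remote-tree} (or \emph{remote-MST}) \emph{problem} is to find a set that attains
  \begin{align}
    \OPT &= \max \{ \Length{\MST{S}} \mid S \subseteq X, \, \card{S} = k \} .
  \end{align}
\end{definition}
An algorithm has \emph{ratio} $c$ if it always returns exactly $k$ points whose minimum spanning tree has length at least $\OPT / c$.
One difficulty is that the objective is not monotone: adding a point may shorten the tree.

\smallskip
The problem was introduced by Halld\'orsson, Iwano, Katoh and Tokuyama \cite{HIKT99}.
They prove that the greedy algorithm, which repeatedly adds the point farthest from those already chosen, has ratio exactly $4$, and that every ratio less than $2$ is NP-hard to achieve.
They obtain better results for points in the Euclidean plane and for tree metrics.
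Later work found constant ratios for the measures defined by nearest neighbors \cite{BGMS16} and by matchings \cite{MaNa23}, approximation schemes for three other measures in doubling metrics \cite{CEM18}, and distributed, streaming, and dynamic algorithms for the remote-tree problem \cite{CPPU17,IMMM14,PPP23}.
To the best of our knowledge, $4$ has remained the best ratio for general metric spaces, and it was open whether any polynomial-time algorithm does better than greedy.

\smallskip
We answer this question in the affirmative.
Our main result is a deterministic algorithm with ratio $3.47 + O(\log k / k)$, which together with exhaustive search for bounded $k$ gives ratio $7/2$ for all $k$ (Theorem~\ref{thm:main} in Section~\ref{sec:3}).
It makes no assumption on the metric or on the relation between $k$ and $N$.
We prepare the proof with a short analysis of the greedy algorithm that shows where the factor $4$ comes from (Section~\ref{sec:2}).
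The optimal ratio is not determined here: it lies between $2$ and $7/2$, unless ${\rm P} = {\rm NP}$.

\section{The Greedy Solution and Its Moats}
\label{sec:2}

We begin with the farthest-point order of $X$ \cite{Gon85}.
Pick $x_1$ arbitrarily, and for $i \geq 2$ let $x_i$ be a point farthest from $G_{i-1} = \{x_1, \ldots, x_{i-1}\}$.
Setting $r_i = d(x_i, G_{i-1})$, we have $r_2 \geq r_3 \geq \ldots \geq r_N$.
Any two points of $G_i$ are at distance at least $r_i$ from each other, and every point of $X$ is at distance at most $r_i$ from $G_i$.
Throughout the paper, $G = G_k$ is the greedy solution, $r = r_k$, and $T = \MST{G}$, so $\Length{T} \geq (k-1) r$.
We write $A$ for the set of leaves of $T$, set $\ell = \card{A}$, and fix a leaf, $o \in A$, as the \emph{root}.

\smallskip
To compare $G$ with an optimal solution, $S^*$, we use the moats familiar from primal-dual algorithms \cite{GoWi95,JuPu95}.
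They appear in the analysis only.
For $t > 0$, connect two points of $S^*$ if their distance is less than $2t$, call the components of this graph the \emph{$t$-clusters}, and let $n(t) \leq k$ be their number.
Each $t$-cluster, $C$, defines a \emph{moat at level $t$}, which is the set $\{ x \in X \mid d(x,C) < t \}$.
We note three properties:
\medskip \begin{description}
  \item[(i)] the moats at a common level are pairwise disjoint;
  \item[(ii)] for $t < t'$, every moat at level $t$ is contained in a moat at level $t'$, and every moat at level $t'$ contains a moat at level $t$;
  \item[(iii)] $\OPT = 2 \int_0^\infty (n(t) - 1) \dt$.
\end{description} \medskip
The first two are immediate.
The third holds because $n(t)-1$ is the number of edges of length at least $2t$ in $\MST{S^*}$, by Kruskal's algorithm \cite{Kru56}.

We treat moats at different levels as different objects, even if they are equal as sets.
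The \emph{width} of a collection of moats is the integral, over all $t$, of the number of its members at level $t$.
Since $X$ is finite, all collections we consider change at only finitely many levels.
A set \emph{separates} two points if it contains exactly one of them.
The following bound is standard.
\begin{lemma}
  \label{lem:packing}
  The moats that separate $p, q \in X$ have width at most $d(p,q)$.
\end{lemma}
\begin{proof}
  Write $\delta_p$ and $\delta_q$ for the distances of $p$ and $q$ from $S^*$, set $t_1 = \frac{1}{2} (\delta_p + \delta_q + d(p,q))$, and note that $t_1 \geq \max \{\delta_p, \delta_q\}$.
  For $t > t_1$, the points of $S^*$ nearest to $p$ and $q$ are at distance less than $2t$ from each other, so $p$ and $q$ lie in the same moat.
  For $t \leq t_1$, there is at most one moat that contains $p$, and none if $t \leq \delta_p$, and similarly for $q$.
  Hence, the width is at most $(t_1 - \delta_p) + (t_1 - \delta_q) = d(p,q)$.
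\end{proof}

Call a moat \emph{hit} if it contains a point of $G$ but not the root, and \emph{missed} if it contains no point of $G$.
Let $h(t)$ and $u(t)$ be the numbers of hit and missed moats at level $t$.
At most one moat at each level contains the root, so
\begin{align}
  n(t) - 1 &\leq h(t) + u(t) \leq k .
  \label{eqn:hitandmissed}
\end{align}
Every hit moat separates the endpoints of an edge of $T$, so Lemma~\ref{lem:packing} implies
\begin{align}
  \int_0^\infty h(t) \dt &\leq \Length{T} .
  \label{eqn:hit}
\end{align}
The missed moats are found if we continue the greedy algorithm beyond $k$ points.
\begin{lemma}
  \label{lem:missed}
  If $u(t) = j \geq 1$, then $N \geq k+j$ and $r_{k+j} \geq t$.
  In particular, $u(t) = 0$ for $t > r$.
\end{lemma}
\begin{proof}
  Choose one point from each of the $j$ clusters whose moats are missed.
  These points are at distance at least $t$ from $G$, and by (i), no point of $X$ is at distance less than $t$ from two of them.
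  For every $0 \leq i < j$, one of them is therefore at distance at least $t$ from $G_{k+i}$.
  It follows that $x_{k+i+1}$ exists and $r_{k+i+1} \geq t$.
\end{proof}

Since $n(t) - 1 \leq h(t) + \min \{u(t), k-1\}$, we recover the upper bound of \cite{HIKT99}:
\begin{align}
  \OPT &\leq 2 \Length{T} + 2 (k-1) r \leq 4 \Length{T} .
  \label{eqn:four}
\end{align}
For this to be nearly tight, two things must happen.
First, the edges of $T$ must be almost completely used up by the hit moats, which suggests that $T$ is nearly as short as any network that connects its leaves.
Second, the next $k$ greedy points must be almost as well separated as the first $k$, so there is a supply of points to replace the inner vertices of $T$.

\section{Beyond the Greedy Solution}
\label{sec:3}

In this section, we describe the algorithm and prove its guarantee.
The algorithm generates polynomially many \emph{candidates}, each a set of exactly $k$ points, and returns one with the longest minimum spanning tree.
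We write $\ALG$ for this length.
The greedy solution is one of the candidates, and the others are obtained by thinning the sets $G_m$, for $k < m \leq \min \{2k, N\}$.
We call such an integer $m$ \emph{admissible}.

\subsection{Statement of Theorem and Proof Strategy}
\label{sec:3.1}

All logarithms written as $\log$ are binary.
\begin{theorem}
  \label{thm:main}
  There is a deterministic algorithm for the remote-tree problem that runs in time polynomial in the size of the input and satisfies
  \begin{align}
    \OPT &\leq 3.47 \left( 1 + \frac{5 + 2 \log k}{k-1} \right) \ALG .
    \label{eqn:main}
  \end{align}
  Consequently, there is a deterministic polynomial-time algorithm with ratio $7/2$.
\end{theorem}
The second statement follows from the first: the factor in \eqref{eqn:main} is less than $3.5$ for $k \geq 4000$, and for smaller $k$ we can try all subsets of size $k$, which is impractical but takes polynomial time.
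To prove the first statement, we collect all lower-order terms in one quantity,
\begin{align}
  V &= \ALG + (5 + 2 \log k) \, r .
\end{align}
Since $\ALG \geq (k-1) r$, it suffices to show $\OPT \leq 3.47 \, V$.

\smallskip
The set $G_m$ has too many points, but it guarantees a length of about $m r_m$.
We will combine it with structures that have too few points, say $j \leq k$, and guarantee some length, $Z$.
The best we can hope for is the linear interpolation between the two.
\begin{definition}
  A pair $(j, Z)$ with $j \leq k$ is \emph{attainable} if, for every admissible $m$,
  \begin{align}
    V &\geq (1 - \theta) \, m r_m + \theta Z , \qquad \mbox{in which } \theta = \frac{m-k}{m-j} .
    \label{eqn:attainable}
  \end{align}
\end{definition}
Note that $0 < \theta \leq 1$ and $(1-\theta) m + \theta j = k$.
The proof has five steps.
Subsection~\ref{sec:3.2} gets attainable pairs from isolated points.
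Subsection~\ref{sec:3.3} computes a tree of cuts for the leaves of $T$, and Subsection~\ref{sec:3.4} turns this tree into another attainable pair.
Subsection~\ref{sec:3.5} relates the length of the tree of cuts to the hit moats.
Finally, Subsection~\ref{sec:3.6} combines the inequalities.

\subsection{Clearing Balls}
\label{sec:3.2}

The candidates of the \emph{first kind} contain points that are isolated from the rest.
The construction is a variant of the minimum-degree rule for independent sets; see e.g.\ \cite{HaRa97}.
Given an admissible $m$ and a radius $t > 0$, start with $B_0 = G_m$ and repeat the following for $i = 0, 1, \ldots$, as long as possible.
Among the points of $X$ at distance at least $t$ from each of $c_1, \ldots, c_i$, let $c_{i+1}$ be one whose open ball of radius $t$ contains the fewest points of $B_i$.
Remove these points from $B_i$ to get $B_{i+1}$.
Whenever $i < k$ and $\card{B_i} \geq k-i$, we form a candidate from $c_1, \ldots, c_i$ and any $k-i$ points of $B_i$.

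The process depends on $t$ only through the pairs of points at distance less than $t$.
For each $m$, we can thus cover all radii by running it $O(N^2)$ times.
\begin{lemma}
  \label{lem:balls}
  For every $0 < t \leq 2r$, the pair $(n(t), \, t \, n(t))$ is attainable.
\end{lemma}
\begin{proof}
  Fix $m$ and write $\tau = r_m$ and $n = n(t)$.
  The right-hand side of \eqref{eqn:attainable} equals $k \tau + \theta n (t - \tau)$.
  If $t \leq \tau$, this is at most $k r \leq V$, so assume $t > \tau$.

  Choose one point from each $t$-cluster.
  By (i), the $n$ open balls of radius $t$ centered at these points are pairwise disjoint.
  After $i < n$ steps, at least $n-i$ of the balls contain none of $c_1, \ldots, c_i$.
  Their centers are eligible for the next step, and one of these balls contains at most $\card{B_i} / (n-i)$ points of $B_i$.
  Hence, the process continues, and by induction $\card{B_i} \geq m (n-i) / n$ for $0 \leq i \leq n$.

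  Now set $i = \lceil \theta n \rceil - 1$, so $0 \leq i < k$ and $\theta n - 1 \leq i < \theta n$.
  Then
  \begin{align}
    i + \card{B_i} &\geq m - \frac{i}{n} (m-n) \geq m - \theta (m-n) = k ,
  \end{align}
  so we form a candidate after $i$ steps.
  Each of $c_1, \ldots, c_i$ is at distance at least $t$ from all other points of this candidate, and any two of its points are at distance at least $\tau$.
  Root its minimum spanning tree at a point of $B_i$ and add the lengths of the edges from the other points to their parents.
  This gives
  \begin{align}
    \ALG &\geq (k-1) \tau + i (t - \tau) \geq k \tau + \theta n (t - \tau) - t .
  \end{align}
  The claim follows because $t \leq 2r$.
\end{proof}

\subsection{A Tree of Cuts}
\label{sec:3.3}

The candidates of the \emph{second kind} contain all leaves of $T$.
To select the remaining points, we need a lower bound on the length that these leaves enforce, in a form that tells us how additional points interfere with it.
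Let $\Ucal$ be the family of subsets of $X$ that contain a point of $A$ but not the root.
A \emph{packing} assigns a weight $y_U \geq 0$ to each $U \in \Ucal$ such that, for all $p, q \in X$, the sets that separate $p$ and $q$ have total weight at most $d(p,q)$.
Let $f$ be the maximum total weight of a packing.
By Lemma~\ref{lem:packing},
\medskip \begin{description}
  \item[(iv)] the hit moats that contain a point of $A$ have width at most $f$.
\end{description} \medskip

Maximizing the weight of a packing is the dual of the cut relaxation of the Steiner tree problem with terminals $A$.
The constraints of this relaxation can be separated by computing minimum cuts, so the ellipsoid method finds an optimal packing, with support of polynomial size, in polynomial time \cite{GLS88}.
For any $U, U' \in \Ucal$, either $U \cap U'$ and $U \cup U'$ both belong to $\Ucal$, or $U \setminus U'$ and $U' \setminus U$ both do.
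For families of cuts with this property, Karzanov \cite{Kar96} proves that a packing can be turned into one whose support has no crossing cuts, without loss of weight, in time polynomial in $N$ and the size of the support; see also \cite[Theorem~2]{Hir16}.
None of our sets contains the root, so we get an optimal packing in whose support any two sets are nested or disjoint.

\smallskip
We represent this packing by a tree, $Y$.
Its nodes are the sets in the support together with $X$, which is the top node, and each $U \neq X$ is connected to the smallest node that strictly contains it by an edge of length $y_U$.
We think of the edges as intervals, so $Y$ is a space of total length $f$.
For $x \in X$, let $\varphi(x)$ be the smallest node that contains $x$.
Then $\varphi(o)$ is the top node, and the distance between $\varphi(p)$ and $\varphi(q)$ in $Y$ is at most $d(p,q)$.
We say $x$ is \emph{below} $w \in Y$ if $w$ lies on the path from $\varphi(x)$ to the top node.
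Every $w \in Y$ has a point of $A$ below it.

Fix an admissible $m$, and write $\tau = r_m$ and $B = G_m \setminus \{o\}$.
The \emph{shadow} of $x \in B$, denoted $I(x)$, is the initial portion of length $\tau$ of the path from $\varphi(x)$ to the top node, or the entire path if it is shorter.
For $J \subseteq B$, let $I(J)$ be the union of the shadows of its points, and write $\Length{I(J)}$ for the length of this union.
The next lemma says that every point of $J$ contributes $\tau$ at the price of its shadow.
\begin{lemma}
  \label{lem:shadows}
  For every $J \subseteq B$, we have $\Length{\MST{A \cup J}} \geq \tau \, \card{J} + f - \Length{I(J)}$.
\end{lemma}
\begin{proof}
  Root $\MST{A \cup J}$ at $o$, and write $\pi(x)$ for the parent of $x \neq o$.
  Let $\Pi(x)$ be the set of $w \in Y$ such that $x$ is below $w$ but $\pi(x)$ is not.
  This is an initial portion of the path from $\varphi(x)$ to the top node, and its length is at most $d(x, \pi(x))$.
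  Every $w$ other than the top node has a point of $A$ below it, while $o$ is not below it.
  Following the parents from this point to $o$, we find an $x$ with $w \in \Pi(x)$.
  So the sets $\Pi(x)$ cover $Y$, except for its top node.

  For $x \in J$, we also have $d(x, \pi(x)) \geq \tau$.
  Since $\Pi(x)$ and $I(x)$ are initial portions of the same path, this implies
  \begin{align}
    d(x, \pi(x)) &\geq \max \{ \tau, \Length{\Pi(x)} \} = \tau + \Length{\Pi(x) \setminus I(x)} .
  \end{align}
  We add these inequalities for $x \in J$, and $d(x, \pi(x)) \geq \Length{\Pi(x)}$ for the other $x \neq o$.
  The sets that appear on the right cover $Y \setminus I(J)$, except possibly for the top node, which gives the claim.
\end{proof}

\subsection{Runs of Blocks}
\label{sec:3.4}

We would like a given fraction of the points in $B$ to cast shadows on at most the same fraction of $Y$.
To this end, we select points that are contiguous in $Y$, using the heavy-path idea of \cite{SlTa83} to control the effects at the boundary.
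List $B$ by traversing $Y$ recursively.
At a node $v$, we first traverse the subtrees of the children, beginning with a child that has the most points of $B$ below it, and then list the points $x$ with $\varphi(x) = v$.
For every $w \in Y$, the points below $w$ are consecutive in this list.
\begin{lemma}
  \label{lem:overlap}
  If $P$ is a prefix of the list, then $\Length{I(P) \cap I(B \setminus P)} \leq \tau (1 + \log m)$.
\end{lemma}
\begin{proof}
  We may assume $P \neq B$.
  Let $z$ be the first point after $P$, and let $w \in I(x) \cap I(x')$, with $x \in P$ and $x' \in B \setminus P$.
  Both $x$ and $x'$ are below $w$, and therefore so is $z$.
  Letting $v$ be the lowest common ancestor of $\varphi(x)$ and $\varphi(z)$, it follows that $w$ lies on the path from $v$ to the top node, at distance at most $\tau$ from $v$.
  It thus suffices to show that there are at most $1 + \log m$ possibilities for $v$.

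  One possibility is $v = \varphi(z)$.
  Otherwise, $z$ is below a child of $v$, and since $x$ precedes $z$, this child is not the first one.
  It therefore has at most half as many points of $B$ below it as $v$.
  This can happen at most $\log m$ times along the path from the top node to $\varphi(z)$.
\end{proof}

Now close the list into a cycle and cut it after each of its $m - \ell$ points that do not belong to $A$.
We get $m - \ell$ \emph{blocks}, each with exactly one point not in $A$.
A \emph{run} is the union of $k - \ell$ cyclically consecutive blocks, and there is one run starting at each block.
For every run, $J$, the set $A \cup J$ has exactly $k$ points.
These sets, for all admissible $m$, are the candidates of the second kind, which completes the description of the algorithm.
\begin{lemma}
  \label{lem:runs}
  The pair $(\ell, f)$ is attainable.
\end{lemma}
\begin{proof}
  Assign each point of $I(B)$ to the first $x$ in the list whose shadow contains it, and let $c(x)$ be the length assigned to $x$, so $\sum_{x \in B} c(x) \leq f$.
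  Let $J$ be a run.
  A point of $I(J)$ is assigned to a member of $J$ unless it also belongs to $I(B \setminus J)$.
  Either $J$ or $B \setminus J$ is the difference between two prefixes of the list, so two applications of Lemma~\ref{lem:overlap} give
  \begin{align}
    \Length{I(J)} &\leq \sum\nolimits_{x \in J} c(x) + 2 \tau (1 + \log m) .
  \end{align}
  By Lemma~\ref{lem:shadows}, we therefore have
  \begin{align}
    \ALG &\geq f + \sum\nolimits_{x \in J} (\tau - c(x)) - 2 \tau (1 + \log m) .
  \end{align}
  Each of the $m-1$ points of $B$ belongs to a fraction $(k-\ell)/(m-\ell) = 1 - \theta$ of the runs.
  Taking the average over all runs, we get
  \begin{align}
    \ALG &\geq f + (1-\theta) [(m-1) \tau - f] - 2 \tau (1 + \log m)
          \geq (1-\theta) \, m \tau + \theta f - \tau (3 + 2 \log m) .
  \end{align}
  Since $\tau \leq r$ and $m \leq 2k$, this implies \eqref{eqn:attainable}.
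\end{proof}

\subsection{Paths to the Leaves}
\label{sec:3.5}

Lemma~\ref{lem:runs} is useful if $f$ is large and $\ell$ is small.
This subsection shows that both are the case if $T$ is not much longer than the width of the hit moats, up to an error that Lemma~\ref{lem:balls} will control.
The reason is that $T$ must enter and exit a moat that contains none of its leaves, and that every leaf comes with an edge of length at least $r$.
We charge a price, $\lambda$, for each leaf other than the root.
\begin{lemma}
  \label{lem:paths}
  For all $0 < \lambda \leq s \leq r$, we have
  \begin{align}
    2 \int_s^\infty h(t) \dt &\leq \Length{T} + f - \lambda (\ell - 1) + \int_{s+r-\lambda}^{s+r} n(t) \dt .
    \label{eqn:paths}
  \end{align}
\end{lemma}
\begin{proof}
  We argue in three steps: we decompose $T$ into paths, distribute the moats among the paths, and pay for the leaves.
  Set $t_0 = s + r$ and call $(t_0 - \lambda, t_0]$ the \emph{window}.
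  All levels in the window exceed $r$.

  \smallskip
  For the first step, consider the moats at level $t_0$ that do not contain $o$.
  For each, choose a point of $G$ at distance at most $r$ from its cluster, and call this point an \emph{anchor}.
  The anchor lies in the moat for which it was chosen.
  By (ii), every moat at level $t_0$ or higher that does not contain $o$ contains an anchor.
  Furthermore, at each level in the window, every anchor lies in a moat, and by (i) and (ii), different anchors lie in different moats.

  Root $T$ at $o$, and initially let $o$ be the only \emph{covered} vertex.
  As long as there are uncovered vertices, choose one, giving preference to the anchors.
  Choose a leaf in its subtree, take the path from this leaf upward to the first covered vertex, and cover the vertices on this path.
  The covered vertices always form a subtree that contains $o$, so the path passes through the chosen vertex.
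  We thus decompose $T$ into $\ell - 1$ edge-disjoint paths, one starting at each leaf other than $o$.
  A path \emph{owns} all its vertices except for the last.
  Call a path \emph{early} if it was constructed for an anchor, and \emph{late} otherwise.
  The early paths precede the late paths, they own all anchors, and their number is at most the number of anchors.

  \smallskip
  For the second step, assign each hit moat at a level larger than $s$ to the first path that owns a vertex in it.
  For a path $Q$, let $M_Q$ be the width of the moats assigned to $Q$, and let $W_Q$ be the width of those among them that contain the leaf at which $Q$ starts.
  Then $\sum_Q M_Q = \int_s^\infty h(t) \dt$, and $\sum_Q W_Q \leq f$ by (iv).

  The last vertex of $Q$ is the root or is owned by a preceding path, so it lies in none of the moats assigned to $Q$.
  Each of these moats therefore separates the endpoints of at least one edge of $Q$, and of at least two edges unless it contains the leaf.
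  Let $e_Q$ be the last edge of $Q$, and let $L_Q$ be the width of the moats assigned to $Q$ that separate its endpoints.
  Applying Lemma~\ref{lem:packing} to all other edges of $Q$, we get $\Length{Q} - \Length{e_Q} + L_Q + W_Q \geq 2 M_Q$, that is,
  \begin{align}
    \Length{Q} + W_Q &\geq 2 M_Q + (\Length{e_Q} - L_Q) .
    \label{eqn:onepath}
  \end{align}

  \smallskip
  For the third step, we bound the last term in \eqref{eqn:onepath}.
  It is non-negative by Lemma~\ref{lem:packing}, which is all we use for the early paths.
  Suppose $Q$ is late.
  The moats assigned to $Q$ contain no anchor, so their levels lie in $(s, t_0]$.
  Let $D_Q$ be the width of those whose levels lie in the window.
  The moats counted by $L_Q$ all contain the lower endpoint of $e_Q$, so there is at most one at each level.
  Hence, $L_Q \leq (t_0 - \lambda - s) + D_Q = r - \lambda + D_Q$.
  Together with $\Length{e_Q} \geq r$, this gives $\Length{e_Q} - L_Q \geq \lambda - D_Q$.
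  Writing $a$ for the number of anchors, there are at least $\ell - 1 - a$ late paths, and the sum of \eqref{eqn:onepath} over all paths implies
  \begin{align}
    \Length{T} + f &\geq 2 \int_s^\infty h(t) \dt + \lambda (\ell - 1) - \Big[ \lambda a + \sum\nolimits_{Q {\rm ~late}} D_Q \Big] .
  \end{align}
  The moats that contain an anchor and have their level in the window have width $\lambda a$, and none of them is assigned to a late path.
  The term in brackets is therefore at most the width of all moats with level in the window, which is the last integral in \eqref{eqn:paths}.
\end{proof}

\subsection{Accounting}
\label{sec:3.6}

We are now ready to prove $\OPT \leq 3.47 \, V$.
Scaling all distances, we may assume $V = k$.
Since $V > \Length{T} + r \geq k r$, we then have
\begin{align}
  \Length{T} + r &< k \quad \mbox{and} \quad r < 1 .
  \label{eqn:normalized}
\end{align}
As is common in Lagrangian relaxation \cite{JaVa01}, we put a price on the points.
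Let $\lambda$ be the smallest non-negative number such that $m r_m \leq k + \lambda (m-k)$ for all admissible $m$, and set $\alpha = 1 - \lambda$.
Because $r_m < 1$, we have $\lambda < 1$, so $0 < \alpha \leq 1$.
The defining inequalities can be rewritten as
\begin{align}
  m (r_m - \lambda) &\leq \alpha k .
  \label{eqn:price}
\end{align}
If $u(t) \geq 1$, then $m = k + u(t)$ is admissible and $r_m \geq t$, by Lemma~\ref{lem:missed}.
Hence,
\begin{align}
  u(t) &\leq k \left( \frac{\alpha}{t - \lambda} - 1 \right) \qquad \mbox{for } \lambda < t \leq 1 ,
  \label{eqn:ubound}
\end{align}
which also holds if $u(t) = 0$ because the right-hand side is non-negative.

\smallskip
The case $\lambda = 0$ is easy.
Using (iii), \eqref{eqn:hitandmissed}, \eqref{eqn:hit}, \eqref{eqn:normalized}, and \eqref{eqn:ubound}, we get
\begin{align}
  \OPT &\leq 2 \Length{T} + 2k \int_0^1 \min \left\{ 1, \tfrac{1}{t} - 1 \right\} \dt \leq 2 (1 + \ln 2) \, k < 3.4 \, k .
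\end{align}
So assume $\lambda > 0$.
Then \eqref{eqn:price} is an equality for some admissible $m$, which implies $\lambda < r_m \leq r$.
Let $(j, Z)$ be an attainable pair, take \eqref{eqn:attainable} for this $m$, and subtract $\lambda k = \lambda [(1-\theta) m + \theta j]$ from both sides.
We get $\alpha k \geq (1-\theta) \alpha k + \theta (Z - \lambda j)$, and since $\theta > 0$, this implies $Z - \lambda j \leq \alpha k$.
Lemmas~\ref{lem:balls} and \ref{lem:runs} thus give
\begin{align}
  n(t) &\leq k \min \left\{ 1, \frac{\alpha}{t - \lambda} \right\} \qquad \mbox{for } \lambda < t \leq 2r ;
    \label{eqn:nbound} \\
  f - \lambda \ell &\leq \alpha k .
    \label{eqn:fbound}
\end{align}
Let $s \in [\lambda, r]$.
By \eqref{eqn:normalized} and \eqref{eqn:fbound}, we have $\Length{T} + f - \lambda (\ell - 1) \leq (1 + \alpha) k$.
We bound the integrand in (iii) by $k$ for $t \leq s$ and by $h(t) + u(t)$ for $t > s$, and apply Lemma~\ref{lem:paths} to get
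\begin{align}
  \frac{\OPT}{k} &\leq 2s + 1 + \alpha + \frac{2}{k} \int_s^r u(t) \dt + \frac{1}{k} \int_{s+r-\lambda}^{s+r} n(t) \dt .
  \label{eqn:total}
\end{align}

It remains to choose $s$ and to evaluate \eqref{eqn:total}.
Write $r = \lambda + \alpha z / 2$, so $0 < z < 2$, and define
\begin{align}
  F(\alpha, z) &= \alpha \left[ 1 - z + 2 \ln z + \ln \left( 1 + \frac{2 (1 - \alpha)}{\alpha (z+1)} \right) \right] .
\end{align}
If $z \geq 1$, we choose $s = \lambda + \alpha / 2$, so $2s + 1 + \alpha = 3$.
In the first integral, $t - \lambda$ ranges from $\alpha / 2$ to $\alpha z / 2$, so by \eqref{eqn:ubound} this term contributes at most $\alpha (2 \ln z + 1 - z)$.
In the second integral, $t - \lambda$ ranges over an interval of length $1 - \alpha$ that starts at $\alpha (z+1) / 2$, and we use \eqref{eqn:nbound}.
Altogether, $\OPT / k \leq 3 + F(\alpha, z)$.

If $z < 1$, we choose $s = r$, so $2s + 1 + \alpha = 3 - \alpha + \alpha z$ and the first integral vanishes.
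In the second integral, $t - \lambda$ ranges over a subinterval of $[\alpha z, 1]$, so by \eqref{eqn:nbound} this term contributes at most $\alpha - \alpha z + \alpha \ln (1/\alpha)$.
Altogether, $\OPT / k \leq 3 + \alpha \ln (1/\alpha) = 3 + F(\alpha, 1)$.
The following elementary estimate covers both cases.
\begin{lemma}
  \label{lem:calculus}
  For all $0 < \alpha \leq 1$ and $1 \leq z \leq 2$, we have $F(\alpha, z) \leq 0.47$.
\end{lemma}
\begin{proof}
  Set $\kappa = 0.47$ and $c = 2 / (\kappa (z+1))$.
  Applying $\ln w \leq \ln c - 1 + w/c$ to the last logarithm in $F$, we get $F(\alpha, z) \leq (1 - \alpha) \kappa + \alpha g(z)$, in which
  \begin{align}
    g(z) &= 2 \ln z - \ln (z+1) - z + \tfrac{\kappa}{2} (z+1) + \ln \tfrac{2}{\kappa} .
  \end{align}
  This function is concave because $g''(z) = -2/z^2 + 1/(z+1)^2 < 0$.
  We have $g(1.8) = 0.4521\ldots$ and $g'(1.8) = -0.0110\ldots$, so the tangent at $1.8$ shows that $g(z) < 0.453 + 0.8 \cdot 0.012 < \kappa$ for $1 \leq z \leq 2$.
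\end{proof}

We conclude that $\OPT \leq 3.47 \, k = 3.47 \, V$, which completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}
\label{sec:4}

This paper shows that the greedy ratio of $4$ for the remote-tree problem can be improved in every metric space.
We do not know whether the analysis of our algorithm is tight, and several questions remain.
\medskip \begin{itemize}
  \item What is the optimal ratio?
  The two kinds of candidates exploit isolated points and long branches separately.
  Is there a way to combine them in a single candidate, and can the lower bound of $2$ be matched?
  \item What about other networks?
  For the shortest tour and the Steiner tree, the greedy algorithm has ratio $3$ \cite{HIKT99}.
  Our algorithm compares its candidates by computing their minimum spanning trees, and no such exact comparison is available for these two measures.
  Can their ratios be improved nevertheless?
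  \item What about small values of $k$?
  The term $O(\log k / k)$ in Theorem~\ref{thm:main} is mostly due to Lemma~\ref{lem:overlap}.
  Is there an algorithm with ratio $7/2$ that needs neither exhaustive search nor linear programming?
\end{itemize}

\end{document}
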